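\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\fsl{\mathfrak{sl}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\muk{\boldsymbol{\mu}_{\kappa}}
\newcommand\Res{\operatorname{Res}}
\newcommand\wt{\operatorname{wt}}
\newcommand\PH{\operatorname{PH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Rank-level duality and algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal blocks on $\PP^1$ are spaces of holomorphic top forms on cyclic covers of hyperplane arrangements. We show that the duality between $\fsl(r)$ at level $s$ and $\fsl(s)$ at level $r$ is induced by an algebraic cycle on the product of the two covers with a power of the Fermat curve of degree $r+s$. It follows that conformal blocks of type A underlie Grothendieck motives, and that rank-level duality and the diagram automorphisms lift to these motives.
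\end{abstract}

\maketitle

\section{Introduction}
Let $r\geq 2$ and $s\geq 1$ be integers, put $\kappa=r+s$, and let $z=(z_1,\dots,z_n)$ consist of $n\geq 3$ distinct points of $\A^1\subset\PP^1$. Write $P_s(\fsl(r))$ for the set of dominant integral weights of level $s$. An $n$-tuple $\vec\lambda\in P_s(\fsl(r))^n$ determines a space of conformal blocks $\mathbb{V}^{\dagger}_{\vec\lambda}(\fsl(r),s)$ on $(\PP^1,z)$, see \cite{TUY}.

By a theorem of T.~Nakanishi and A.~Tsuchiya \cite{NT}, this space is dual to a space $\mathbb{V}^{\dagger}_{\vec\mu}(\fsl(s),r)$ in which the rank and the level have changed places. The pairing comes from the conformal embedding $\fsl(r)\oplus\fsl(s)\to\fsl(rs)$. It is projectively flat for the Knizhnik--Zamolodchikov (KZ) connection, and C.~Pauly \cite{P} showed that it implies strange duality in every genus. S.~Mukhopadhyay \cite{M} extended the pairing over $\overline{\operatorname{M}}_{0,n}$ and obtained relations among conformal block divisors from its determinant.

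Each of the two spaces also lives in the cohomology of a smooth projective variety. Building on the integrals of V.~Schechtman and A.~Varchenko \cite{SV}, T.~R.~Ramadas \cite{R} and P.~Belkale \cite{B} realized conformal blocks as holomorphic top forms on a cyclic cover $Y_{\vec\lambda}$ of a hyperplane arrangement. Belkale and Mukhopadhyay \cite{BM} determined which forms occur. The resulting Hodge structures and Nori motives are studied in \cite{BFM}. Their behaviour under the dualities and symmetries of conformal blocks is among the open questions discussed in the survey of Belkale and N.~Fakhruddin \cite[Section 4]{BF}.

The varieties $Y_{\vec\lambda}$ and $Y_{\vec\mu}$ usually have different dimensions, and there is no evident map between them. In this paper we prove that rank-level duality is nevertheless induced by an algebraic cycle, after a twist by a rank one piece of the cohomology of a power of a Fermat curve (cf.\ Theorem \ref{main}). This holds for all $r$ and $s$, all weights and all positions of the points. We deduce that the diagram automorphisms are induced by cycles as well, and that the two sides of the duality give dual Galois representations up to a Jacobi sum character (cf.\ Section \ref{consequences}).

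When the monodromy is irreducible, general results on variations of Hodge structure show that a flat pairing respects the Hodge structures up to some twist of rank one. Such arguments produce no cycles, and they say nothing for $n=3$. Theorem \ref{main} provides the cycles that the Hodge conjecture would call for, in arbitrarily large codimension. Among earlier results, the closest in spirit are the cycles of C.~Schoen \cite{Sc} on powers of cyclic covers of curves, and the evaluation of level one periods as Selberg type integrals by R.~Rim\'anyi and Varchenko \cite{RV,Va}.

\subsection{Precise results}
We describe in turn the pairing, the varieties and the twist. We allow $s=1$, with the convention that $\fsl(1)=0$ has a single weight and one-dimensional conformal blocks.

\subsubsection{The rank-level tensor}\label{tensor}
The level one weights of $\fsl(rs)$ are the $\omega_q$ with $q\in\ZZ/rs\ZZ$, where $\omega_0=0$. The corresponding integrable modules decompose without multiplicities \cite{ABI,H}. In the notation of \cite{M},
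$$\mathcal{H}_{\Lambda}(\fsl(rs))=\bigoplus_{(\lambda,\mu)\in\widetilde B(\Lambda)}\mathcal{H}_{\lambda}(\fsl(r))\otimes\mathcal{H}_{\mu}(\fsl(s)).$$
Call $(\vec\lambda,\vec\mu)$ a \emph{dual pair} if $(\lambda_i,\mu_i)\in\widetilde B(\omega_{q_i})$ for given $q_i$ with $\sum q_i\equiv 0\bmod rs$. The level one conformal blocks with weights $\omega_{q_i}$ then form a line. Restricting a generator of this line gives a tensor
$$\Psi\in\mathbb{V}^{\dagger}_{\vec\lambda}(\fsl(r),s)\otimes\mathbb{V}^{\dagger}_{\vec\mu}(\fsl(s),r).$$
Rank-level duality states that $\Psi$ is non-degenerate (\cite{NT}; see \cite[Section 5]{P} for this formulation).

\subsubsection{Cyclic covers}\label{covers}
Let $t_1,\dots,t_N$ be variables coloured by simple roots $\beta_1,\dots,\beta_N$ of a root system of type A, with equal colours listed consecutively. Roots have square length $2$. Put
\begin{equation}\label{P}
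P(t)=\prod_{j<l}(t_j-t_l)^{(\beta_j,\beta_l)}.
\end{equation}
This function is invariant under the group $\Sigma$ of permutations preserving the colours.

Suppose that $\sum\lambda_i$ lies in the root lattice of $\fsl(r)$, as it does for a dual pair. Choose the colours so that $\sum\beta_j=\sum\lambda_i$, and put
$$P_{\vec\lambda}(t)=P(t)\prod_{i,j}(t_j-z_i)^{-(\beta_j,\lambda_i)}.$$
The equation $u^{\kappa}=P_{\vec\lambda}(t)$ defines a cover of the locus where the $t_j$ and $z_i$ are all distinct. We denote by $Y_{\vec\lambda}$ a smooth projective compactification, equivariant for $\muk\times\Sigma$. Here $\muk$ is the group of $\kappa$-th roots of unity, which scales $u$, and $\Sigma$ fixes $u$. A form is \emph{skew} if it transforms like $u^{-1}$ under $\muk$ and by the sign under $\Sigma$.

The conformal blocks are identified with the space $V_{\vec\lambda}\subset H^*(Y_{\vec\lambda},\CC)$ of skew holomorphic top forms (Theorem \ref{forms}). For a dual pair, $\Psi$ thus becomes a holomorphic top form
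$$\Xi\in V_{\vec\lambda}\otimes V_{\vec\mu}\subset H^*(Y_{\vec\lambda}\times Y_{\vec\mu},\CC).$$

\subsubsection{Jacobi motives}
Let $K=\mathbb{Q}(\muk)\subset\CC$. All cycles and correspondences have pure dimension and coefficients in $K$. A \emph{motive} is a pure motive over $\CC$, with coefficients in $K$, for homological equivalence.

Let $C$ be the Fermat curve of degree $\kappa$. Under $\muk^2$ the space $H^1(C,\CC)$ splits into lines with distinct non-trivial characters. A \emph{Jacobi line} is a tensor product $L\subset H^k(C^k,\CC)$ of $k\geq0$ of these lines. It is cut out by a character projector, so it defines a motive of rank one. The Tate twists of such motives are called \emph{Jacobi motives}.

\subsubsection{The main result}
\begin{theorem}\label{main}
For every dual pair $(\vec\lambda,\vec\mu)$ there is a Jacobi line $L\subset H^k(C^k,\CC)$ such that the following hold for every $z$.
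\begin{enumerate}
\item There is an algebraic cycle $Z$ on $C^k\times Y_{\vec\lambda}\times Y_{\vec\mu}$ with $Z_*L=\CC\,\Xi$.
\item The orthogonal projectors onto $V_{\vec\lambda}$ and $V_{\vec\mu}$ are algebraic. They define motives $\mathsf{M}_{\vec\lambda}$ and $\mathsf{M}_{\vec\mu}$ whose complex realizations are the two spaces of conformal blocks.
\item The cycle $Z$ induces an isomorphism of motives
$$\mathsf{M}_{\vec\lambda}^{\vee}\otimes\mathsf{J}\simeq\mathsf{M}_{\vec\mu},$$
where $\mathsf{J}$ is a Tate twist of the motive of $L$. Its realization is the rank-level duality map.
\end{enumerate}
\end{theorem}
The orthogonal projector onto a space $V$ of holomorphic top forms is the projector whose kernel is the annihilator of $\overline V$ for the intersection pairing.

The main geometric input concerns covers on which no point is held fixed.

\begin{theorem}\label{total}
Let $\kappa\geq3$. For any colouring by simple roots of any $\fsl(m)$, let $\mathcal{Y}$ be an equivariant smooth projective compactification of
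$$\mathcal{Y}^{\circ}=\{(t,u):\ t_j\neq t_l \text{ for } j\neq l,\ \ u^{\kappa}=P(t)\}.$$
Then the class of every skew holomorphic form on $\mathcal{Y}$, of any degree, is a sum of images of vectors in Jacobi lines under algebraic correspondences.
\end{theorem}

\begin{remark}
Our results are confined to type A. For the symplectic and orthogonal dualities the construction below leads to affine Dynkin diagrams, and we do not know whether Theorem \ref{total} holds for these.
\end{remark}

\subsection{Idea of proof}
\subsubsection{Letting the marked points move}
Suppose first that all the weights are those of the vector representations. We treat the marked points as variables of one more colour. This joins the diagrams $A_{r-1}$ and $A_{s-1}$ into $A_{\kappa-1}$. Since $\Xi$ is flat, it extends to a holomorphic form on a variety $\mathcal{Y}$ as in Theorem \ref{total}. General weights appear when groups of marked points collide.

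Seeking cycles on the total space of a family is a device used by C.~Voisin \cite{Vo}. The joined diagram also appears in the conjectures of D.~Bump and J.~Hoffstein \cite{BH} on metaplectic theta functions, which S.~Lysenko \cite{L} has related to conformal blocks.

\subsubsection{Zastava spaces}
To prove Theorem \ref{total} we multiply $\mathcal{Y}$ by a Fermat hypersurface, much as G.~Anderson \cite{An} multiplies the Selberg integral by a Dirichlet integral. A finite quotient of the product is birational to a cyclic cover of a zastava space, that is, a space of based maps from $\PP^1$ to a flag variety. The link between $P$ and zastava spaces is due to D.~Gaitsgory \cite{G} and to A.~Braverman, G.~Dobrovolska and M.~Finkelberg \cite{BDF}.

We then cut the zastava space into pieces which either come from Fermat hypersurfaces or contribute nothing. The recursion is modelled on that of V.~Deodhar \cite{Deo}. It is a geometric relative of the evaluation of metaplectic Whittaker functions by Gauss sums \cite{BBF,Mc}.

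\section{Notation and some definitions}
Varieties are reduced and quasi-projective over $\CC$, and may be reducible. Cohomology has complex coefficients.

\subsection{Jacobi classes and Fermat classes}
\begin{definition}
A class on a smooth projective variety is a \emph{Jacobi class} if it lies in $Z_*L$ for a Jacobi line $L$ and a correspondence $Z$. A \emph{Fermat class} is a sum of Jacobi classes.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Jacobi classes have pure Hodge type. They are preserved by correspondences, exterior products and complex conjugation. In particular the Hodge components of a Fermat class are Fermat classes.
\item For a Jacobi line $L$, the line $L\otimes\overline L$ is spanned by the class of a cycle.
\item Every class on a product of projective lines and Fermat hypersurfaces of degree $\kappa$ is a Fermat class.
\end{enumerate}
\end{lemma}
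\begin{proof}
Jacobi lines have pure type and are closed under tensor products and conjugation, which gives (1). In (2) the cycle is the character projector.

For (3), write $T^a$ for the Fermat hypersurface of dimension $a$. The claim is clear for $\PP^1$, $T^0$ and $T^1=C$. By \cite{SK}, the blow-up of $T^{a-1}\times T^1$ along $T^{a-2}\times T^0$ maps onto $T^a$. Induction on $a$ and the K\"unneth formula finish the proof.
\end{proof}

A form on a smooth variety is \emph{of the first kind} if it extends holomorphically to a smooth compactification. We call it Jacobi or Fermat if the class of the extension is so. The pull-back of holomorphic forms by a rational map is induced by the closure of its graph. Hence these notions do not depend on the compactification, can be tested on a dense open subset, and are preserved by pull-back along morphisms of smooth varieties.

\subsection{Open and singular varieties}
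For any variety $S$, let
$$\PH(S)=\bigoplus_iW_{-i}H_i^{BM}(S)$$
be the lowest weight part of its Borel--Moore homology. For smooth $S$, Poincar\'e duality identifies it with the image in $H^*(S)$ of the cohomology of a smooth compactification. If $S'\subset S$ is closed, the sequence
\begin{equation}\label{exact}
\PH(S')\to\PH(S)\to\PH(S\setminus S')\to0
\end{equation}
is exact, because $H_i^{BM}$ has weights $\geq-i$. See \cite{D,J}.

The Fermat classes in $\PH(S)$ are the sums of classes $\operatorname{pr}_{2*}(\operatorname{pr}_1^*\eta\cap[Z])$, where $Z\subset C^k\times S$ is a closed subvariety and $\eta$ lies in a Jacobi line. They are preserved by proper push-forward and by \'etale pull-back. A Fermat class on an open subset extends to a Fermat class on $S$, since we can take the closure of $Z$.

\begin{definition}\label{decomposable}
Let $\chi$ be a regular function on a variety $X$. The pair $(X,\chi)$ is \emph{decomposable} if $X$ has a finite filtration by closed subsets in which each successive difference, together with $\chi$, has one of the following forms:
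\begin{enumerate}
\item[(I)] $\Gm^a\times\A^b$, with $\chi$ the sum of some (possibly none) of the coordinates of $\Gm^a$;
\item[(II)] $S\times\A^1$ for an arbitrary variety $S$, with $\chi$ the second projection.
\end{enumerate}
\end{definition}

If $(X,\chi)$ is decomposable and $d$ denotes the coordinate on $\Gm$, then the pairs
\begin{equation}\label{operations}
(X\times\A^1,\chi),\qquad(X\times\Gm,\chi),\qquad(X\times\Gm,\chi+d)
\end{equation}
are decomposable too. The next lemma adapts the argument used for linear varieties in \cite{J,T}.

\begin{lemma}\label{generation}
Let $(X,\chi)$ be decomposable, let $F$ be a unit on $X$, and let $e\not\equiv0\bmod\kappa$. Let $\widetilde X$ be the cover $v^{\kappa}=F\cdot(1-\chi)^e$ of $\{\chi\neq1\}$. If $\muk$ acts on a class in $\PH(\widetilde X)$ by a faithful character, then it is a Fermat class.
\end{lemma}
\begin{proof}
Projection to an eigenspace preserves Fermat classes. By \eqref{exact} we may therefore assume that $X$ has type (I) or (II).

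In type (II) the unit $F$ is pulled back from $S$, and $\{\chi\neq1\}\simeq S\times\Gm$. The eigenspace in $H^{BM}_*(\widetilde X)$ is the homology of an exterior product of two local systems of rank one. The one on $\Gm$ is non-trivial, so the eigenspace vanishes.

In type (I) the unit $F$ is a constant times a monomial. Extract $\kappa$-th roots of $1-\chi$ and of the coordinates of $\Gm^a$. This gives a finite \'etale cover of $\{\chi\neq1\}$ over which $\widetilde X$ splits. The cover is open in the product of a Fermat hypersurface with projective lines, so its $\PH$ consists of Fermat classes by Lemma \ref{basic}(3). Finally, push-forward along a finite \'etale surjection is onto on $\PH$.
\end{proof}

\section{Conformal blocks as holomorphic forms}
A conformal block $\Phi$ on $(\PP^1,z)$ is determined by its restriction to the tensor product of the finite dimensional modules of highest weights $\lambda_i$. This restriction is an $\fsl(r)$-invariant functional. In these terms the KZ equations are
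$$\kappa\,\frac{\partial\Phi}{\partial z_i}=\sum_{j\neq i}\frac{\Phi\circ\Omega_{ij}}{z_i-z_j},$$
where $\Omega_{ij}$ is the Casimir tensor acting on the factors $i$ and $j$.

Let $f_{\beta}$ be the Chevalley generator of weight $-\beta$, and let $v_{\lambda_i}$ be highest weight vectors. Consider the correlation function \cite{TUY}
$$G_{\Phi}(t)=\langle\Phi\,|\,f_{\beta_1}(t_1)\cdots f_{\beta_N}(t_N)\,|\,v_{\lambda_1}\otimes\dots\otimes v_{\lambda_n}\rangle.$$
It is rational and $\Sigma$-invariant. Taking the residue at $t_j=z_i$ removes the $j$-th current and applies $f_{\beta_j}$ to the $i$-th vector. Put $\omega_{\Phi}=u^{-1}G_{\Phi}\,dt_1\wedge\dots\wedge dt_N$.

\begin{theorem}[\cite{SV,R,B,BM}]\label{forms}
\begin{enumerate}
\item The map $\Phi\mapsto\omega_{\Phi}$ is an isomorphism from $\mathbb{V}^{\dagger}_{\vec\lambda}(\fsl(r),s)$ onto the space $V_{\vec\lambda}$ of skew holomorphic top forms on $Y_{\vec\lambda}$.
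\item Over an open set of points $z$ where the $Y_{\vec\lambda}$ form a smooth family, the map
$$\Phi\mapsto\prod_{i<j}(z_i-z_j)^{-(\lambda_i,\lambda_j)/\kappa}\,\omega_{\Phi}$$
intertwines the KZ connection and the Gauss--Manin connection.
\end{enumerate}
\end{theorem}
Surjectivity in (1) is the main theorem of \cite{BM}. The other assertions are proved in \cite{B}.

\section{Properties of the free fermion realization}\label{fermions}
Let $\mathcal{F}$ be the vertex superalgebra of $rs$ charged free fermions, equivalently that of the lattice of integer $r\times s$ matrices. See \cite{FB} for the standard facts used below. For such a matrix $\gamma$, the vector $e^{\gamma}$ has energy $|\gamma|^2/2$. We write $\langle\gamma|$ for the functional which extracts its coefficient.

The elementary matrices give odd vectors $\psi_{ab}$ of energy $1/2$. They span a copy of $\CC^r\otimes\CC^s$, and $\psi_{ab}$ has weight $\epsilon_a+\delta_b$ for $\mathfrak{gl}(r)\oplus\mathfrak{gl}(s)$. Thus $e^\gamma$ has weight $\wt(\gamma)=\sum\gamma_{ab}(\epsilon_a+\delta_b)$. The part of total charge $p$ is
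$$\mathcal{F}^{(p)}=\mathcal{H}_{\omega_p}(\fsl(rs))\otimes\pi_p,$$
where $\pi_p$ is a Heisenberg module of lowest energy $p^2/2rs$. As the embedding is conformal, the Virasoro field of $\mathcal{F}$ is the sum of the Heisenberg one and the Sugawara fields of $\fsl(r)$ and $\fsl(s)$.

Let $\mathbf{d}$ be the matrix whose entries all equal $d$. If $\sum p_i=drs$, the functional
\begin{equation}\label{levelone}
a_1\otimes\dots\otimes a_n\mapsto\langle\mathbf{d}|\,a_1(z_1)\cdots a_n(z_n)\,|0\rangle,\qquad a_i\in\mathcal{H}_{\omega_{p_i}}\subset\mathcal{F}^{(p_i)},
\end{equation}
is a non-zero conformal block of level one. Its correlation functions are obtained by inserting currents on the right hand side. We use it to define $\Psi$.

\subsection{Highest weight vectors}
Write $\Delta_{\nu}=(\nu,\nu+2\rho)/2\kappa$ for a weight $\nu$ of $\fsl(r)$ or of $\fsl(s)$.

\begin{lemma}\label{lowest}
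Let $(\lambda,\mu)\in\widetilde B(\omega_p)$. The vectors of least energy among those of weight $(\lambda,\mu)$ in $\mathcal{F}^{(p)}$ form a line $\CC e^{\gamma}$. This is the highest weight line of $\mathcal{H}_{\lambda}\otimes\mathcal{H}_{\mu}\otimes\pi_p$, so that
\begin{equation}\label{energy}
|\gamma|^2/2=\Delta_{\lambda}+\Delta_{\mu}+p^2/2rs.
\end{equation}
If $p$ is large enough within its class modulo $rs$, the entries of $\gamma$ are positive.
\end{lemma}
\begin{proof}
In an integrable highest weight module, a vector of weight $\nu$ has Sugawara energy at least $\Delta_{\nu}$, with equality only on the highest weight line \cite[Proposition 11.4(b)]{K}. The branching has no multiplicities, so the vectors in question form the highest weight line. This line is stable under the diagonal torus of $\mathfrak{gl}(rs)$, and by minimality of the energy it is spanned by some $e^{\gamma}$.

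The matrix $\gamma$ is thus the shortest one with its row and column sums. Replacing $p$ by $p+rs$ therefore adds $1$ to each entry.
\end{proof}

\subsection{The joined diagram}\label{joined}
Take the $\epsilon_a$ and $\delta_b$ to be orthonormal, and put
$$\alpha_a=\epsilon_a-\epsilon_{a+1},\qquad\alpha_0=-\epsilon_1-\delta_1,\qquad\alpha'_b=\delta_b-\delta_{b+1}.$$
Then $\alpha_{r-1},\dots,\alpha_1,\alpha_0,\alpha'_1,\dots,\alpha'_{s-1}$ are the simple roots of a system of type $A_{\kappa-1}$. We set $f_{\alpha_0}=\psi_{11}$, so that $f_{\beta}$ has weight $-\beta$ for each of them.

Let $\gamma$ have non-negative entries with sum $p$. There is a unique choice of the number of variables of each colour for which $\sum\beta_j=-\wt(\gamma)$. It has $p$ variables of colour $\alpha_0$, which we call $x_1,\dots,x_p$. We write $t$ for the other variables and $M_{\gamma}$ for their number. Let $P_{\gamma}(x,t)$ be the function \eqref{P}, and let $\mathcal{Y}^{\circ}_{\gamma}\subset\mathcal{Y}_{\gamma}$ be the varieties of Theorem \ref{total}. Put
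$$G_{\gamma}(x,t)=\langle\gamma|\prod_jf_{\beta_j}(t_j)\prod_i\psi_{11}(x_i)\,|0\rangle,\qquad\Xi_{\gamma}=u^{-1}G_{\gamma}\,dt.$$
Thus $\Xi_{\gamma}$ is a top form on the fibres of the projection of $\mathcal{Y}_{\gamma}^{\circ}$ to the $x$-coordinates. The currents commute and the fermions anticommute. Hence $\Xi_{\gamma}$ is skew for the whole group $\muk\times\Sigma$, which includes the permutations of the $x_i$.

\begin{lemma}\label{homogeneous}
The form $\Xi_{\gamma}$ is non-zero on every fibre. If $\gamma$ is as in Lemma \ref{lowest}, then $P_{\gamma}$ is homogeneous of degree $\kappa b_{\gamma}$, where $b_{\gamma}=(|\gamma|^2-p)/2\in\ZZ$.
\end{lemma}
\begin{proof}
Label the $x_i$ by pairs $(a,b)$, using each pair $\gamma_{ab}$ times. An iterated residue in all the $t_j$ turns $G_{\gamma}$ into $\langle\gamma|\prod_i\psi_{a_ib_i}(x_i)|0\rangle$. Up to sign this is a product of Vandermonde determinants, one for each label, so it does not vanish.

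Let $l_a$ and $m_b$ be the row and column sums of $\gamma$. Then
$$M_{\gamma}=\sum(a-1)l_a+\sum(b-1)m_b,\qquad2\deg P_{\gamma}=\sum l_a^2+\sum m_b^2-2p-2M_{\gamma}.$$
We also have
$$2\kappa\Delta_{\lambda}=\sum l_a^2-p^2/r+(r-1)p-2\sum(a-1)l_a,$$
and similarly for $\mu$. Substituting in \eqref{energy} gives $\kappa|\gamma|^2=2\deg P_{\gamma}+\kappa p$.
\end{proof}

\section{Zastava spaces and their decomposition}\label{zastava}
In this section we fix $m\geq2$ and a colouring for $\fsl(m)$ with $k_a$ variables of the $a$-th colour. Put $N=\sum k_a$ and $k_0=k_m=0$.

\subsection{Based maps}
Let $\mathcal{Z}$ be the variety of flags of subbundles $\mathcal{E}_1\subset\dots\subset\mathcal{E}_{m-1}\subset\mathcal{O}^m$ on $\PP^1$ such that $\mathcal{E}_a$ has degree $-k_a$ and fibre $\langle e_1,\dots,e_a\rangle$ at infinity.

The Pl\"ucker vector $p_a\in\bigwedge^a\CC[t]^m$ of $\mathcal{E}_a$ has no zeros. We normalize it so that its $(1,\dots,a)$-coordinate $y_a$ is monic of degree $k_a$. Its other coordinates have smaller degree. Let $R_a$ be its $(1,\dots,a-1,a+1)$-coordinate, and put $y_0=y_m=1$.

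There is a unique lower unitriangular matrix $g$ over $\CC(t)$ whose columns satisfy $g_1\wedge\dots\wedge g_a=p_a/y_a$. It satisfies $g(\infty)=1$ and $g_{a+1,a}=R_a/y_a$. Define
\begin{equation}\label{chi}
\chi(g)=\sum_a\big(\text{coefficient of }t^{-1}\text{ in the expansion of }g_{a+1,a}\text{ at }\infty\big).
\end{equation}
Let $\mathcal{Z}_0\subset\mathcal{Z}$ be the open set where $y_1\cdots y_{m-1}$ has simple roots. On $\mathcal{Z}_0$, give the roots $t_j$ of $y_a$ the $a$-th colour, and let $w_j$ be the residue of $g_{a+1,a}$ at $t_j$. Then $\chi=\sum w_j$. Let $U\subset\A^N$ be the set where the coordinates are distinct.

The next lemma is known \cite{FKMM,BDF}. We include a proof to fix the normalizations.

\begin{lemma}\label{coordinates}
The functions $(t_j,w_j)$ identify $\mathcal{Z}_0$ with $(U\times\Gm^N)/\Sigma$. There is a unit $F$ on $\mathcal{Z}$ whose restriction to $\mathcal{Z}_0$ is $P(t)\prod_jw_j$.
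\end{lemma}
\begin{proof}
Consider the flags whose leading minors of all orders $b\neq a$ are non-zero. They form the product of a unipotent group and a projective line, and $g_{a+1,a}$ is the coordinate on the line. So at a point of $\mathcal{Z}_0$ we have $w_j\neq0$, and $g\cdot(1-\frac{w_j}{t-t_j}E_{a+1,a})$ is regular at each $t_j$ of colour $a$. Equivalently,
$$g_m=e_m,\qquad g_a(t)=e_a+\sum_{j\text{ of colour }a}\frac{w_j\,g_{a+1}(t_j)}{t-t_j}.$$
Conversely, for any point of $U\times\Gm^N$ this recursion defines a matrix $g$ for which $g_1\wedge\dots\wedge g_a$ has simple poles exactly at the $t_j$ of colour $a$. This proves the first assertion.

Using resultants of binary forms of degrees $k_a$, put
$$F=\pm\prod_{a=1}^{m-1}\Res(y_a,R_a)\Big/\prod_{a=1}^{m-2}\Res(y_a,y_{a+1}).$$
Since $R_a(t_j)=w_jy_a'(t_j)$, for a suitable sign this equals $P(t)\prod w_j$ on $\mathcal{Z}_0$.

The same formula makes sense on the smooth variety $\mathcal{M}\supset\mathcal{Z}$ of all maps of the given degree from $\PP^1$ to the flag variety, each with a choice of Pl\"ucker vectors. In the flag variety, let $S_a$ be the locus where the projection $\mathcal{E}_a\to\CC^{a-1}$ to the first coordinates is not surjective. Let $S'_a$ be the locus where $\mathcal{E}_a\to\CC^{a+1}$ is not injective. These are Schubert varieties of codimension two, except that $S_1=S'_{m-1}=\emptyset$. We have
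$$\{y_a=R_a=0\}=S_a+S'_a,\qquad\{y_a=y_{a+1}=0\}=S'_a+S_{a+1}.$$
As sets this is linear algebra, and the multiplicities are $1$ by Monk's formula.

The evaluation map on $\mathcal{M}\times\PP^1$ is $\operatorname{GL}_m$-equivariant, hence flat. The divisor of each resultant is obtained by pulling back the corresponding cycle and pushing it forward to $\mathcal{M}$. As $\sum_a(S_a+S'_a)=\sum_a(S'_a+S_{a+1})$, the divisor of $F$ on $\mathcal{M}$ is zero.
\end{proof}

\begin{proposition}\label{decomposition}
The pair $(\mathcal{Z},\chi)$ is decomposable.
\end{proposition}
The proof occupies the rest of this section. We realize $\mathcal{Z}$ as one stratum in a family of stratified affine spaces, and then argue by wall crossing.

\subsection{Norms and strata}
Let $\mathcal{K}=\CC((t^{-1}))$. Let $\mathcal{N}$ be the group of lower unitriangular $m\times m$ matrices whose entries below the diagonal lie in $t^{-1}\CC[[t^{-1}]]$. Formula \eqref{chi} defines a homomorphism $\chi:\mathcal{N}\to\CC$.

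Let $x\in\mathbb{R}^m$ be strictly increasing and lie on none of the walls $x_i-x_j\in\ZZ$. It defines an additively written norm on $\mathcal{K}^m$:
$$|v|_x=\max_i(\deg v_i+x_i).$$
The stabilizer $\mathcal{N}_x\subset\mathcal{N}$ of this norm is given by $\deg g_{ij}<x_j-x_i$ for $i>j$. By column operations, each coset in $\mathcal{A}_x=\mathcal{N}/\mathcal{N}_x$ has a unique representative whose $(i,j)$ entry involves only the $t^{-k}$ with $1\leq k<x_i-x_j$. So $\mathcal{A}_x$ is an affine space. We call $x$ \emph{admissible} if $x_{a+1}-x_a>1$ for all $a$. In that case $\chi$ descends to $\mathcal{A}_x$.

For $g\in\mathcal{A}_x$ and $c\in\mathbb{R}$, put
$$\|v\|=|g^{-1}v|_x,\qquad h_c(g)=\dim\{v\in\CC[t]^m:\|v\|\leq c\}.$$
The space on the right is the kernel of a map of vector bundles on $\mathcal{A}_x$, so $h_c$ is upper semicontinuous. It is constant when $|c|$ is large. The \emph{strata} of $\mathcal{A}_x$ are the common level sets of all the $h_c$. They are the successive differences of a finite filtration by closed subsets. They depend only on the chain of balls of $|\cdot|_x$, and hence only on the alcove containing $x$.

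Let $\nu_a(g)$ be the least element of $x_a+\ZZ$ which is the norm $\|v\|$ of a polynomial vector. The function $c\mapsto h_c(g)$ jumps by one at the points of the sets $\nu_a+\ZZ_{\geq0}$, and nowhere else. So the strata are also the level sets of $\nu=(\nu_1,\dots,\nu_m)$.

Choose polynomial vectors $v_a$ of norm $\nu_a$. Their norms are incongruent modulo $\ZZ$, so they are orthogonal: $\|\sum\phi_av_a\|=\max(\deg\phi_a+\nu_a)$. Comparison with $h_c$ shows that they form a $\CC[t]$-basis of $\CC[t]^m$. We give $\bigwedge^a\mathcal{K}^m$ the induced norm. For this norm, the wedge products of any orthogonal basis are orthogonal, and their norms are the sums of the norms of the factors.

\begin{lemma}\label{stratum}
Suppose that $x_{a+1}-x_a>2k_a+1$ for all $a$, and that $1,x_1,\dots,x_m$ are linearly independent over $\mathbb{Q}$. Then expansion at infinity maps $\mathcal{Z}$ isomorphically onto the stratum of $\mathcal{A}_x$ on which $\nu_a=x_a+k_a-k_{a-1}$ for all $a$.
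\end{lemma}
\begin{proof}
The numbers $x_a+k_a-k_{a-1}$ increase with $a$. Given $g\in\mathcal{Z}$, choose a basis of $\CC[t]^m$ adapted to the flag, of the form
$$v_a=\frac{y_a}{y_{a-1}}\,g_a+\sum_{b<a}\phi_{ab}\,g_b.$$
Subtracting polynomial multiples of $v_{a-1},\dots,v_1$ in turn, we can arrange that $\deg\phi_{ab}<k_b-k_{b-1}$. Then $\|v_a\|=x_a+k_a-k_{a-1}$. This basis is orthogonal, so $g$ lies in the stated stratum.

Conversely let $g$ lie in that stratum, and choose vectors $v_a$ of norm $\nu_a$. Since $\nu$ is increasing, $p_a=v_1\wedge\dots\wedge v_a$ spans the space of vectors in $\bigwedge^a\CC[t]^m$ of norm at most $x_1+\dots+x_a+k_a$. Being a kernel of constant dimension, the line $\CC p_a$ varies algebraically on the stratum.

Expand $p_a$ in the wedge products of the columns of $g$. By the linear independence assumption, the coefficient of $g_1\wedge\dots\wedge g_a$ has degree $k_a$. The other coefficients have negative degree, because $x_{a+1}-x_a>k_a$. Now $g\equiv1\bmod t^{-1}$. So after scaling, the $(1,\dots,a)$-coordinate of $p_a$ is monic of degree $k_a$, and the other coordinates have smaller degree. Hence the $p_a$ define a point $g'\in\mathcal{Z}$.

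The vector $g'_1\wedge\dots\wedge g'_a$ has norm $x_1+\dots+x_a$. For $i>a$, its coefficient on $g_1\wedge\dots\wedge g_{a-1}\wedge g_i$ is $(g^{-1}g')_{ia}$. Therefore $g^{-1}g'\in\mathcal{N}_x$, and the two constructions are inverse morphisms.
\end{proof}

\subsection{Crossing a wall}\label{wall}
Let $x$ be admissible. Let $x'$ lie in the adjacent alcove across a wall $x_i-x_j=k$, where $i>j$ and $x'_i-x'_j<k<x_i-x_j$. Put $n(c)=1+ct^{-k}E_{ij}$. Using the standard representatives $g$ for $\mathcal{A}_{x'}$, the map $(g,c)\mapsto g\,n(c)$ is an isomorphism
$$\mathcal{A}_{x'}\times\A^1\simeq\mathcal{A}_x.$$
We call the wall \emph{simple} if $i=j+1$ and $k=1$. For a simple wall, $\chi(g\,n(c))=\chi(g)+c$. For any other wall, $x'$ is admissible and $\chi(g\,n(c))=\chi(g)$.

The two chains of balls differ only in the following way. There are common balls $B^-\subset B^+$ such that $W=B^+/B^-$ has the basis $e_j,\ t^{-k}e_i$. The ball between them corresponds to the line $\langle e_j\rangle$ for $x$, and to $\xi_{\infty}=\langle t^{-k}e_i\rangle$ for $x'$. The same holds for the multiples of these balls by powers of $t$. The matrix $n(c)$ preserves all the balls of $x'$ and moves $\langle e_j\rangle$ to $\xi_c=\langle e_j+ct^{-k}e_i\rangle$.

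For $l\in\ZZ$, let $W_l(g)\subset W$ be the image of $t^{-l}g^{-1}\CC[t]^m\cap B^+$. These subspaces increase with $l$. Their dimensions are determined by the values of $h$ on the common balls. Given those values,
\begin{itemize}
\item the stratum of $g$ in $\mathcal{A}_{x'}$ amounts to the numbers $\dim(W_l\cap\xi_{\infty})$;
\item the stratum of $g\,n(c)$ in $\mathcal{A}_x$ amounts to the numbers $\dim(W_l\cap\xi_c)$.
\end{itemize}
At most one line occurs among the $W_l(g)$. We denote it by $\eta(g)$ when it exists. A stratum of $\mathcal{A}_x$ is \emph{special} for the wall if $\xi_c=\eta(g)$ on it.

\begin{lemma}\label{crossing}
Let $X\subset\mathcal{A}_x$ and $S\subset\mathcal{A}_{x'}$ be strata such that $X_S=X\cap(S\times\A^1)$ is non-empty.
\begin{enumerate}
\item If $X$ is special, then $X=X_S$ is the graph of a regular function on $S$.
\item If $X$ is not special, then $X_S$ is either $S\times\A^1$, or the complement in $S\times\A^1$ of a special stratum which is such a graph.
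\end{enumerate}
\end{lemma}
\begin{proof}
If $\eta$ is undefined on $S$, or equals $\xi_{\infty}$ there, then all of $S\times\A^1$ lies in one stratum, and that stratum is not special.

Otherwise $\eta$ is a line subbundle of $W\otimes\mathcal{O}_S$, being the image of a map of vector bundles of constant rank. It differs from $\xi_{\infty}$ at every point, so $\eta(g)=\xi_{c_0(g)}$ for a regular function $c_0$ on $S$. The graph of $c_0$ lies in one special stratum, and its complement lies in one non-special stratum. Every point of that special stratum has the same values of $h$ on the common balls and has $\eta\neq\xi_{\infty}$. So it lies over $S$, and the graph is the whole stratum.
\end{proof}

\subsection{Proof of Proposition \ref{decomposition}}
By Lemma \ref{stratum} it suffices to show that $(X,\chi)$ is decomposable for every admissible $x$ and every stratum $X\subset\mathcal{A}_x$.

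Consider first the alcove of the points
\begin{equation}\label{corner}
x_a=a-1+\varepsilon_a,\qquad0<\varepsilon_1<\dots<\varepsilon_m<1.
\end{equation}
It is bounded by all the simple walls. We use induction on $\dim X$.

Suppose that $X$ is not special for some simple wall. By Lemma \ref{crossing}(2), each non-empty $X_S$ either has type (II), or is isomorphic to $(\Gamma\times\Gm,\chi+d)$ for a stratum $\Gamma\subset\mathcal{A}_x$ of smaller dimension. So $(X,\chi)$ is decomposable by induction and \eqref{operations}.

Suppose next that $X$ is special for every simple wall, and write $\nu_a=n_a+\varepsilon_a$. Being special for the $a$-th wall means that, for some integer $l$, there is a polynomial vector of norm $l+\varepsilon_a$ but none of norm $l+\varepsilon_{a+1}$. Thus $n_1<\dots<n_m$. The vectors $v$ and $g^{-1}v$ have the same first non-zero coordinate, so $n_1\geq0$. Also $\|e_m\|=x_m$, so $n_m\leq m-1$. It follows that $\nu=x$.

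We claim that then $\|e_a\|=x_a$ for all $a$. Assume this for the indices below $a$, and let $v$ be a polynomial vector of norm $x_a$. If its first non-zero coordinate is $v_b$ with $b<a$, then $\|v_be_b\|=\deg v_b+x_b<x_a$. Subtracting $v_be_b$ therefore leaves the norm unchanged. So we may assume that the first $a-1$ coordinates of $v$ vanish, and then so do those of $g^{-1}v$. The $a$-th coordinate of $g^{-1}v$ has degree at most $0$, and the later ones have negative degree. As $g\equiv1\bmod t^{-1}$, the same holds for $v$. Hence $v\in\CC e_a$, which proves the claim.

The claim says that $g\in\mathcal{N}_x$. So $X$ is a single point with $\chi=0$, which has type (I).

Finally, join an arbitrary admissible $x$ by a segment to a general point \eqref{corner} with small $\varepsilon_a$. Along the segment all the differences $x_i-x_j$ with $i>j$ decrease. The walls are crossed one at a time, and none of them is simple. At each crossing, Lemma \ref{crossing} shows that every non-empty $X_S$ is isomorphic to $S$, $S\times\A^1$ or $S\times\Gm$, with $\chi$ pulled back from $S$. Induction on the number of walls and \eqref{operations} conclude the argument.\qed

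\section{Proof of Theorem \ref{total}}
We keep the notation of Section \ref{zastava}, and we may assume $N\geq1$. Let $\omega$ be a skew holomorphic $q$-form on $\mathcal{Y}$. Since $\kappa\geq3$, there is an integer $e$ such that neither $e$ nor $e+N$ is divisible by $\kappa$.

Let $T$ be the Fermat hypersurface $x_0^{\kappa}+\dots+x_N^{\kappa}=x_{N+1}^{\kappa}$. Let $T^{\circ}$ be the open subset where no coordinate vanishes, and set $x_{N+1}=1$ there. Consider the classes in $H^N(T)$ which transform under $\muk^{N+1}$ like $(x_0^ex_1\cdots x_N)^{-1}$. By the choice of $e$, scaling any one of the $N+2$ homogeneous coordinates acts non-trivially on them. Hence they form a line $\CC\eta$, spanned by the residue of a form
$$\prod_{j=0}^{N+1}x_j^{a_j-1}\cdot\frac{\sum_j(-1)^jx_j\,dx_0\wedge\dots\wedge\widehat{dx_j}\wedge\dots\wedge dx_{N+1}}{(x_0^{\kappa}+\dots+x_N^{\kappa}-x_{N+1}^{\kappa})^{\sum a_j/\kappa}}$$
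with $a_1=\dots=a_N=\kappa-1$, see \cite[Section 7]{D2}. The formula shows that permutations of $x_1,\dots,x_N$ act on $\eta$ by the sign.

The restriction of $\eta$ to $T^{\circ}$ is non-zero. Indeed, the kernel of restriction is spanned by Gysin images from the coordinate hyperplane sections, and each of these sections is fixed pointwise by the scaling of one coordinate.

Let $\widetilde{\mathcal{Z}}$ be the cover $v^{\kappa}=F\cdot(1-\chi)^e$ of $\{\chi\neq1\}\subset\mathcal{Z}$, and let $\widetilde{\mathcal{Z}}_0$ be its open part over $\mathcal{Z}_0$. By Lemma \ref{coordinates}, the formulas
$$w_j=x_j^{\kappa},\qquad v=u\,x_0^ex_1\cdots x_N$$
define a finite \'etale Galois cover $\pi:\mathcal{Y}^{\circ}\times T^{\circ}\to\widetilde{\mathcal{Z}}_0$. Its group is generated by $\Sigma$, acting on both factors, and by the stabilizer of $v$ in $\muk\times\muk^{N+1}$.

The class $\omega\otimes\eta$ is $\Sigma$-invariant and transforms like $v^{-1}$. Its restriction to $\mathcal{Y}^{\circ}\times T^{\circ}$ is therefore $\pi^*\theta$, for a class $\theta\in\PH(\widetilde{\mathcal{Z}}_0)$ on which $\muk$ acts by a faithful character. By \eqref{exact}, $\theta$ extends to a class in the same eigenspace of $\PH(\widetilde{\mathcal{Z}})$. This is a Fermat class by Proposition \ref{decomposition} and Lemma \ref{generation}. Restrict it, pull it back by $\pi$ and take closures. We obtain a Fermat class $\phi$ on $\mathcal{Y}\times T$ which agrees with $\omega\otimes\eta$ on $\mathcal{Y}^{\circ}\times T^{\circ}$.

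Let $I\subset H^*(\mathcal{Y})$ and $I'\subset H^*(T)$ be the kernels of restriction to the two open sets. The K\"unneth formula gives
$$\phi-\omega\otimes\eta\in I\otimes H^*(T)+H^*(\mathcal{Y})\otimes I'.$$
Choose a class $\eta'$ on $T$ which pairs to $0$ with $I'$ and to $1$ with $\eta$. It is a Fermat class by Lemma \ref{basic}(3). Contracting $\phi$ with $\eta'$ gives a Fermat class in $\omega+I$.

The Hodge substructure $I$ is spanned by Gysin images from divisors, so it has no component of type $(q,0)$. Thus $\omega$ is the $(q,0)$-component of a Fermat class. By Lemma \ref{basic}(1) it is a Fermat class.\qed

\section{Proof of Theorem \ref{main}}
We use the notation of Section \ref{fermions}.

\subsection{Vector representations}
\begin{proposition}\label{vacuum}
For $d\geq2$ there is a Jacobi holomorphic form on $\mathcal{Y}_{\mathbf{d}}$ whose restriction to the fibres is $\Xi_{\mathbf{d}}$.
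\end{proposition}
\begin{proof}
Put $p=drs$ and $M=M_{\mathbf{d}}$. Place the vector representations of $\fsl(r)$ and $\fsl(s)$ at the points $x_1,\dots,x_p$, and let $\mathbb{W}_x$ be the tensor product of the two spaces of conformal blocks. It consists of $\fsl(r)\oplus\fsl(s)$-invariant functionals on $(\CC^r\otimes\CC^s)^{\otimes p}$.

Up to sign, $P_{\mathbf{d}}$ is the product of $\prod_{i<j}(x_i-x_j)^2$ with the functions of Section \ref{covers} for the two Lie algebras. So the fibre over $x$ is birationally a finite quotient of the product of the two covers. By Theorem \ref{forms}(1) and the K\"unneth formula, its skew top forms of the first kind are exactly the forms $u^{-1}G_{\Phi}\,dt$ with $\Phi\in\mathbb{W}_x$.

Let $\sigma_{ij}$ and $\sigma'_{ij}$ exchange the $i$-th and $j$-th copies of $\CC^r$ and of $\CC^s$ respectively. For $\fsl(r)$ we have $\Omega_{ij}=\sigma_{ij}-1/r$ and $(\omega_1,\omega_1)=1-1/r$, and likewise for $\fsl(s)$. By Theorem \ref{forms}(2), the family $u^{-1}G_{\Phi(x)}\,dt$ is flat for the Gauss--Manin connection if and only if
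\begin{equation}\label{KZ}
\kappa\,\frac{\partial\Phi}{\partial x_i}=\sum_{j\neq i}\frac{\Phi\circ(\sigma_{ij}+\sigma'_{ij})}{x_i-x_j}.
\end{equation}

\emph{Existence of an extension.} The form $\Xi_{\mathbf{d}}$ corresponds to the functional $\Phi_0$ with components $\langle\mathbf{d}|\prod_i\psi_{a_ib_i}(x_i)|0\rangle$. The splitting of the Virasoro field gives the KZ equation for $\Phi_0$, with residues $(\Omega_{ij}+\Omega'_{ij})/\kappa+1/rs$. This is \eqref{KZ}, because $1/r+1/s=\kappa/rs$.

We may assume that the projection extends to a morphism $\mathcal{Y}_{\mathbf{d}}\to(\PP^1)^p$. Over a dense open set this morphism is smooth, and $\Xi_{\mathbf{d}}$ is a single-valued flat section of type $(M,0)$ of the cohomology of the fibres. By Deligne's global invariant cycle theorem \cite[II, 4.1.1]{D}, it is the restriction of a holomorphic $M$-form $\omega$ on $\mathcal{Y}_{\mathbf{d}}$. Since $\Xi_{\mathbf{d}}$ is skew, we may replace $\omega$ by its skew part.

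\emph{Uniqueness.} We show that every skew holomorphic $M$-form on $\mathcal{Y}_{\mathbf{d}}$ restricts on the fibres to a constant multiple of $\Xi_{\mathbf{d}}$. Its restriction is flat, so it equals $u^{-1}G_{\Phi(x)}\,dt$ for a solution $\Phi$ of \eqref{KZ}. The components of $\Phi$ are iterated residues of $G_{\Phi}$. They are therefore regular functions on the locus where the $x_i$ are distinct. Moreover they change by the sign when the $x_i$ and the tensor factors are permuted together.

The eigenvalues of $(\sigma_{ij}+\sigma'_{ij})/\kappa$ lie in the interval $(-1,1)$. Hence $\Phi$ has no pole along $x_i=x_j$, and it is a polynomial. The operator $\sum_{i<j}(\sigma_{ij}+\sigma'_{ij})$ is a scalar on invariant functionals. So \eqref{KZ} shows that $\Phi$ is homogeneous of the same degree as $\Phi_0$, namely $rs\binom d2$.

A component in which the label $(a,b)$ occurs $n_{ab}$ times is divisible by a product of Vandermonde determinants of total degree $\sum\binom{n_{ab}}2$. This number exceeds $rs\binom d2$ unless all $n_{ab}=d$. The components with all $n_{ab}=d$ are constant multiples of such products, and they are permuted transitively. Hence $\Phi\in\CC\Phi_0$.

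\emph{Conclusion.} By Theorem \ref{total}, $\omega$ is a sum of Jacobi classes. Keep only the summands of type $(M,0)$ and replace each by its skew part, which is again a Jacobi class. Each summand now restricts to a multiple of $\Xi_{\mathbf{d}}$, and at least one of these multiples is non-zero.
\end{proof}

\subsection{Collision of marked points}
We now prove Theorem \ref{main}(1). If the conformal blocks vanish, the theorem is trivial. So we assume $\Xi\neq0$.

Choose large integers $p_i\equiv q_i\bmod rs$, and write $\sum p_i=drs$. Lemma \ref{lowest} attaches to $(\lambda_i,\mu_i)$ and $p_i$ a matrix $\gamma_i$ with positive entries. We have
$$-\wt(\mathbf{d})=\sum_i\lambda_i+\sum_i\mu_i-\sum_i\wt(\gamma_i),$$
where the $\lambda_i$ and $\mu_i$ are viewed as weights with coordinate sum zero. Thus the variables of $\mathcal{Y}_{\mathbf{d}}$ can be divided into $n+1$ groups. One group $t^{(0)}$ consists of the variables of $Y_{\vec\lambda}\times Y_{\vec\mu}$. For $1\leq i\leq n$, the $i$-th group has the colours of $\mathcal{Y}_{\gamma_i}$, and we write its members as
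$$z_i+\varepsilon x^{(i)}_j,\qquad z_i+\varepsilon t^{(i)}_j.$$
Put $b=\sum b_{\gamma_i}$. By Lemma \ref{homogeneous}, this substitution gives $P_{\mathbf{d}}=\varepsilon^{\kappa b}\widehat P$, where
$$\widehat P|_{\varepsilon=0}=c\,P_{\vec\lambda}P_{\vec\mu}\prod_iP_{\gamma_i}$$
for a constant $c\neq0$.

Next we expand $G_{\mathbf{d}}$. By associativity of the operator product, the fields of the $i$-th group may be replaced by the single field at $z_i$ attached to
$$\prod_jf_{\beta_j}(\varepsilon t^{(i)}_j)\prod_j\psi_{11}(\varepsilon x^{(i)}_j)\,|0\rangle.$$
This vector has weight $\wt(\gamma_i)$. Its component of energy $h$ is homogeneous in $\varepsilon$ of degree $h-p_i/2-M_{\gamma_i}$. By Lemma \ref{lowest}, its leading term is $\varepsilon^{b_{\gamma_i}-M_{\gamma_i}}G_{\gamma_i}\,e^{\gamma_i}$, and $e^{\gamma_i}$ is the highest weight vector of $\mathcal{H}_{\lambda_i}\otimes\mathcal{H}_{\mu_i}$. In view of \eqref{levelone},
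\begin{equation}\label{ope}
G_{\mathbf{d}}=\varepsilon^{\,b-\sum M_{\gamma_i}}\Big(G_{\Psi}(t^{(0)})\prod_iG_{\gamma_i}(x^{(i)},t^{(i)})+O(\varepsilon)\Big).
\end{equation}

Consider the cover $\widehat u^{\kappa}=\widehat P$ of a Zariski open neighbourhood of the generic point of $\{\varepsilon=0\}$ on which $\widehat P$ is a unit. It is a smooth variety $\widehat Y$, and $u=\varepsilon^b\widehat u$ defines a rational map $\widehat Y\dashrightarrow\mathcal{Y}_{\mathbf{d}}$. Pull back the form of Proposition \ref{vacuum} to $\widehat Y$ and restrict it to $\varepsilon=0$. Then pull it back to the product of the covers of the individual groups. The result is a Jacobi holomorphic form $\Theta$ on
$$Y_{\vec\lambda}\times Y_{\vec\mu}\times\prod_i\mathcal{Y}_{\gamma_i}.$$
When $\varepsilon$ and the $x^{(i)}$ are fixed, $u^{-1}$ contributes the factor $\varepsilon^{-b}$ and $dt$ contributes $\varepsilon^{\sum M_{\gamma_i}}$. These cancel the power of $\varepsilon$ in \eqref{ope}. So, after scaling $\Theta$, its restriction to the fibres over the $x^{(i)}$ is
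\begin{equation}\label{product}
\Xi\otimes\Xi_{\gamma_1}\otimes\dots\otimes\Xi_{\gamma_n}.
\end{equation}

It remains to remove the factors $\Xi_{\gamma_i}$, which are non-zero by Lemma \ref{homogeneous}. Write $\Theta$ as a sum of exterior products of holomorphic forms on the factors. In all factors except $\mathcal{Y}_{\gamma_i}$, evaluate it on top multivectors of the fibres on which the corresponding forms in \eqref{product} do not vanish. This yields a holomorphic form on $\mathcal{Y}_{\gamma_i}$ whose restriction to the fibres is a non-zero multiple of $\Xi_{\gamma_i}$. Its skew part has the same restriction, and is a Fermat class by Theorem \ref{total}.

Fix one fibre of each $\mathcal{Y}^{\circ}_{\gamma_i}$, and let $X$ be a smooth compactification of their product. The product of the $\Xi_{\gamma_i}$ is a non-zero holomorphic top form $\xi$ on $X$, and we have just seen that it is a Fermat class. By \eqref{product}, $\Xi\otimes\xi$ is a Jacobi class on $Y_{\vec\lambda}\times Y_{\vec\mu}\times X$.

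Now $\int_X\xi\wedge\overline\xi\neq0$, and $\overline\xi$ is a sum of Jacobi classes. So there is a Jacobi class $\phi$ with $\int_X\xi\wedge\phi\neq0$. Contracting $\Xi\otimes\xi$ with $\phi$ shows that $\Xi$ is a Jacobi class. Its Jacobi line is the tensor product of those of $\phi$ and of the form in Proposition \ref{vacuum}. Neither depends on $z$. This proves (1).

\subsection{Projectors and the isomorphism of motives}
Write $\Xi=Z_*\eta$ with $\eta\in L$, and scale $\Psi$ so that $\eta$ is defined over $K$. By Lemma \ref{basic}(2), both $\overline\Xi\otimes\eta$ and $\Xi\otimes\overline\Xi$ are classes of cycles. Since $\Psi$ is non-degenerate, we have $\Xi=\sum_i\omega_i\otimes\omega'_i$ for bases $(\omega_i)$ of $V_{\vec\lambda}$ and $(\omega'_i)$ of $V_{\vec\mu}$.

Contracting the two copies of $Y_{\vec\mu}$ in $\Xi\otimes\overline\Xi$ gives the algebraic self-correspondence
$$Q=\pm\sum_{i,j}\Big(\int\omega'_i\wedge\overline{\omega'_j}\Big)\,\omega_i\otimes\overline{\omega_j}$$
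of $Y_{\vec\lambda}$. As an operator on cohomology, $Q$ has image in $V_{\vec\lambda}$ and kills the annihilator of $\overline V_{\vec\lambda}$. On $V_{\vec\lambda}$ it is a non-zero multiple of a product of two Gram matrices, so it is invertible there. The orthogonal projector onto $V_{\vec\lambda}$ is therefore a polynomial in $Q$ with coefficients in $K$. The same argument applies to $V_{\vec\mu}$, which proves (2).

Let $\mathsf{J}$ be the Tate twist of the motive of $L$ whose weight is $\dim Y_{\vec\lambda}+\dim Y_{\vec\mu}$. The cycle $Z$ and the algebraic class $\overline\Xi\otimes\eta$ define morphisms $\mathsf{J}\to\mathsf{M}_{\vec\lambda}\otimes\mathsf{M}_{\vec\mu}\to\mathsf{J}$. By adjunction we get
$$\mathsf{M}_{\vec\lambda}^{\vee}\otimes\mathsf{J}\to\mathsf{M}_{\vec\mu}\to\mathsf{M}_{\vec\lambda}^{\vee}\otimes\mathsf{J}.$$
Both maps are bijective on realizations, because $\Xi$ and $\overline\Xi$ are non-degenerate. By the Cayley--Hamilton theorem their composite is an automorphism of the motive. Thus the first map has a left inverse. Since realization is faithful, it is an isomorphism. This proves (3).\qed

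\subsection{An example}
\begin{example}
Take $\fsl(2)\oplus\fsl(3)\to\fsl(6)$, with $n=4$ and $(q_i)=(1,1,5,5)$. The tuples $\vec\lambda=(\omega_1,\omega_1,\omega_1,\omega_1)$ and $\vec\mu=(\omega_1,\omega_1,\omega_2,\omega_2)$ form a dual pair whose conformal blocks have dimension two. The variety $Y_{\vec\lambda}$ is a model of the surface
$$u^5=\frac{(t_1-t_2)^2}{\prod_{j=1}^2\prod_{i=1}^4(t_j-z_i)},$$
and $Y_{\vec\mu}$ is a model of the fourfold
$$u^5=\frac{(t_1-t_2)^2(t_3-t_4)^2}{\prod_{j\leq2<l}(t_j-t_l)\prod_{i,j\leq2}(t_j-z_i)\prod_{i,j\geq3}(t_j-z_i)}.$$
By Theorem \ref{main}, each has a motivic summand of rank two over $\mathbb{Q}(\boldsymbol{\mu}_5)$. These summands are dual up to a Jacobi motive of the Fermat quintic curve.
\end{example}

\section{Conformal block motives in type A}\label{consequences}
We use two features of the branching rule \cite{ABI,H}. Identify $P_s(\fsl(r))$ with a set of Young diagrams in the usual way, and let $\sigma$ be the rotation of the affine Dynkin diagram which acts by adding a row of length $s$.
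\begin{itemize}
\item A weight $\lambda$ occurs in $\mathcal{H}_{\omega_q}$ whenever $q\equiv|\lambda|\bmod r$.
\item If $(\lambda,\mu)\in\widetilde B(\omega_q)$, then $(\sigma\lambda,\mu)\in\widetilde B(\omega_{q+s})$.
\end{itemize}

\begin{corollary}\label{symmetry}
Let $\vec\lambda\in P_s(\fsl(r))^n$, with $\sum\lambda_i$ in the root lattice.
\begin{enumerate}
\item The space $\mathbb{V}^{\dagger}_{\vec\lambda}(\fsl(r),s)$ is the realization of a direct summand $\mathsf{M}_{\vec\lambda}$ of the motive of $Y_{\vec\lambda}$.
\item If $\sum a_i\equiv0\bmod r$, then $\mathsf{M}_{(\sigma^{a_1}\lambda_1,\dots,\sigma^{a_n}\lambda_n)}\simeq\mathsf{M}_{\vec\lambda}\otimes\mathsf{J}$ for a Jacobi motive $\mathsf{J}$ independent of $z$.
\item If $s=1$, then $\mathsf{M}_{\vec\lambda}$ is a Jacobi motive independent of $z$.
\end{enumerate}
\end{corollary}
\begin{proof}
As $\sum|\lambda_i|\equiv0\bmod r$, we can choose $q_i\equiv|\lambda_i|\bmod r$ with $\sum q_i\equiv0\bmod rs$. So $\vec\lambda$ belongs to a dual pair $(\vec\lambda,\vec\mu)$, and (1) follows from Theorem \ref{main}(2).

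The tuple $(\sigma^{a_i}\lambda_i)$ forms a dual pair with the same $\vec\mu$. Jacobi motives are closed under duals and tensor products, so two applications of Theorem \ref{main}(3) give (2).

For $s=1$ the variety $Y_{\vec\mu}$ is a finite set and $\mathsf{M}_{\vec\mu}$ is the unit motive, which gives (3).
\end{proof}

\begin{corollary}\label{galois}
Let $(\vec\lambda,\vec\mu)$ be a dual pair, and suppose that the $z_i$ are algebraic numbers. Then $\mathsf{M}_{\vec\lambda}$ and $\mathsf{M}_{\vec\mu}$ are defined over a number field $F$ with the following property. For every finite place of $K$, the associated representations of $\operatorname{Gal}(\overline F/F)$ satisfy
$$\rho_{\vec\mu}\simeq\rho_{\vec\lambda}^{\vee}\otimes\chi_{\mathsf{J}},$$
where $\chi_{\mathsf{J}}$ is a Tate twist of a product of Jacobi sum characters.
\end{corollary}
\begin{proof}
All the varieties involved have models over $\overline{\mathbb{Q}}$. A cycle defined over $\CC$ can be specialized to one defined over $\overline{\mathbb{Q}}$ without changing its class. Take for $F$ a field containing $K$ over which the varieties, the projectors and the cycle $Z$ are defined. The characters by which the Galois group acts on the eigenlines of $H^1(C)$ are given by Jacobi sums \cite{W}.
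\end{proof}

\end{document}
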